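\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\Large Parabolic Reverse H\"older Classes and Muckenhoupt Weights
with Time Lag: Optimal Exponents, Constants, and Range
\footnotetext{2020 \emph{Mathematics Subject Classification}. 42B35, 42B37.
\endgraf\emph{Key words and phrases}. parabolic reverse H\"older class,
parabolic Muckenhoupt class, optimal exponent.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kong, Yang, and Yuan recently proved that, when time scales as the $p$-th
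power of space with $p>1$, any weight in the parabolic reverse H\"older class
$RH_q^+$ belongs to some parabolic Muckenhoupt class $A_r^+(\gamma)$ with
positive time lag $\gamma$. We find the optimal form of this theorem in every
dimension. If $[w]_{RH_q^+}\le K$, then one can take $r=(CK)^{q'(1+1/p)}$, and
$\ln[w]_{A_r^+(\gamma)}\le(CK)^{q'p'}\gamma^{-1/(p-1)}$ for $\gamma\le\frac12$,
where $C$ depends only on $p$ and the dimension. All these powers are optimal.
In particular, the classical order $K^{q'}$ of the exponent is false for
parabolic weights. We also prove the embedding at the endpoint $p=1$, where the
optimal exponent has order $K^{2q'}$ and the optimal time lag has order
$K^{q'}$, and we show that it fails for $p<1$ and for zero time lag.
\end{abstract}

\section{Introduction}

The underlying space of this article is $\R^{n+1}=\R^n\times\R$ with $n\ge1$,
and a \emph{weight} is a locally integrable function which is positive almost
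everywhere. In the classical theory, a weight satisfies a reverse H\"older
inequality if and only if it satisfies a Muckenhoupt condition (see \cite{cf},
and \cite{cno} for one-sided weights on $\R$). This equivalence is also
understood quantitatively. On $\R$, Dindo\v s and Wall \cite{dw} found the
exact range of $r$ for which all weights with $[w]_{RH_q}\le K$ belong to
$A_r$. Its endpoint has order $K^{q'}$, which is the order shown by power
weights. For quantitative embeddings in $\R^n$, see Hagelstein and Parissis
\cite{hp}.

The parabolic versions of these classes were introduced by Kinnunen and Saari
\cite{ks1,ks2} in connection with the equation
$\partial_t(|u|^{p-2}u)=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$, where $p>1$.
Their definitions make sense for any $p\in(0,\infty)$. Let $Q(x,L)\subset\R^n$
be the half-open cube with center $x$ and edge length $L$. For a
\emph{parabolic rectangle} $R=R(x,t,L):=Q(x,L)\times[t-L^p,t+L^p)$ and a
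\emph{time lag} $\gamma\in[0,1)$, let
\[
R^-(\gamma):=Q(x,L)\times[t-L^p,t-\gamma L^p),\qquad
R^+(\gamma):=Q(x,L)\times[t+\gamma L^p,t+L^p).
\]
We call $P:=R^-(0)$ a \emph{box} with edge length $l(P):=L$, and we write
$P^\theta:=P+(\mathbf0,\theta L^p)$ and $P^+:=P^1$. For a set $E$, let
$w(E):=\int_Ew$ and $w_E:=\fint_Ew:=w(E)/|E|$. For $q\in(1,\infty]$ and
$r\in(1,\infty)$, the \emph{parabolic reverse H\"older class} $RH_q^+$ and the
\emph{parabolic Muckenhoupt class} $A_r^+(\gamma)$ consist, respectively, of
the weights for which
\[
[w]_{RH_q^+}:=\sup_P\frac1{w_{P^+}}\left(\fint_Pw^q\right)^{\frac1q}
\quad\text{and}\quad
[w]_{A_r^+(\gamma)}:=\sup_Rw_{R^-(\gamma)}
\left(\fint_{R^+(\gamma)}w^{\frac1{1-r}}\right)^{r-1}
\]
are finite, with the essential supremum on $P$ when $q=\infty$. For
$A_\infty^+(\gamma)$, the last factor is replaced by
$\exp(-\fint_{R^+(\gamma)}\ln w)$.

Kinnunen and Saari \cite[Question 4.6]{ks1} asked whether
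\begin{align}\label{identity}
\bigcup_{q\in(1,\infty]}RH_q^+=\bigcup_{r\in(1,\infty)}A_r^+(\gamma).
\end{align}
For $p>1$ and $\gamma>0$, the inclusion $\supset$ was proved in
\cite{ks2,km1}, and Kinnunen and Myyryl\"ainen \cite{km2} obtained the converse
under an additional doubling condition. Kong, Yang, and Yuan
\cite[Theorem 1.1]{kyy} removed that condition and thus proved
\eqref{identity} for any $p\in(1,\infty)$ and $\gamma\in(0,1)$. Their results
have since been used in the median characterizations of Lahdelma and
V\"ah\"akangas \cite{lv} and of Kinnunen et al.\ \cite{kkyy}. The theorem in
\cite{kyy} provides an unspecified $r=r(n,p,q,\gamma,[w]_{RH_q^+})$, and its
proof uses a total time shift given by a geometric series of ratio
$2^{-4(p-1)}$. This leaves two questions.

\begin{question}\label{qA}
How large must $r$ and $[w]_{A_r^+(\gamma)}$ be in terms of $[w]_{RH_q^+}$,
$q$, and $\gamma$?
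\end{question}

\begin{question}\label{qB}
What remains of \eqref{identity} when $p\le1$ or $\gamma=0$?
\end{question}

We answer both. Our first result gives the upper bounds in Question \ref{qA}.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$. There exists $C=C(n,p)$ with the following property.
If $q\in(1,\infty]$, $K\in[1,\infty)$, and $[w]_{RH_q^+}\le K$, then, for any
$\gamma\in(0,1)$,
\[
w\in A_r^+(\gamma)\quad\text{with}\quad r:=(CK)^{q'(1+\frac1p)}.
\]
Moreover, for this $r$ and any $\gamma\in(0,\frac12]$,
\begin{align}\label{constant}
\ln[w]_{A_r^+(\gamma)}\le(CK)^{q'p'}\gamma^{-\frac1{p-1}}.
\end{align}
\end{theorem}

When $p=1$, boxes are Euclidean cubes; see Berkovits \cite{b} for one-sided
weights in this geometry. Here the length of the time lag matters. For
$\theta\in[1,\infty)$, let $A_r^+[\theta]$ be the class of weights such that
\[
[w]_{A_r^+[\theta]}:=\sup_Pw_P
\left(\fint_{P^\theta}w^{\frac1{1-r}}\right)^{r-1}<\infty.
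\]
If $p>1$, $\theta>1$, and $\gamma>0$, then $A_r^+[\theta]=A_r^+(\gamma)$ by
\cite[Theorem 3.1]{km1}. Thus the next result is the endpoint case of
\eqref{identity}.

\begin{theorem}\label{endpoint}
Let $p=1$. There exists $C=C(n)$ such that, if $q\in(1,\infty]$,
$K\in[1,\infty)$, and $[w]_{RH_q^+}\le K$, then $w\in A_r^+[\theta]$ for any
$r\ge(CK)^{2q'}$ and $\theta\ge(CK)^{q'}$. Moreover,
\[
\bigcup_{q\in(1,\infty]}RH_q^+
=\bigcup_{\theta\in[1,\infty)}\bigcup_{r\in(1,\infty)}A_r^+[\theta].
\]
\end{theorem}

The third result shows that both theorems are optimal.

\begin{theorem}\label{sharp}
Let $p\in(0,\infty)$. There exists $C=C(p)$ such that the following assertions
hold for any $M\in[C,\infty)$.
\begin{enumerate}
\item[\rm(i)] If $p\ge1$, then there exists a bounded weight $w$ satisfying
\begin{align}\label{RHM}
[w]_{RH_q^+}\le CM^{\frac1{q'}}\quad\text{for any }q\in(1,\infty]
\end{align}
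such that $w^{\frac1{1-r}}$ is not locally integrable for any
$r\in(1,1+\frac1{100}M^{1+\frac1p}]$.
\item[\rm(ii)] The weight $w(x,t):=e^{Mx_1+t}$ satisfies \eqref{RHM}. Let
$r\in(1,\infty)$. If $p>1$, then $w\notin A_r^+(0)$ and, for any
$\gamma\in(0,\frac12]$,
\begin{align}\label{lower}
\ln[w]_{A_r^+(\gamma)}\ge C^{-1}M^{p'}\gamma^{-\frac1{p-1}}-r\ln\frac4\gamma.
\end{align}
If $p\le1$, then $w\notin A_r^+(\gamma)$ for any $\gamma\in[0,1)$, and
$w\in A_r^+[\theta]$ is possible only when $p=1$ and $\theta\ge\frac M2-1$.
\end{enumerate}
\end{theorem}

To compare these results, take $M:=(K/C)^{q'}$ with $K$ large. Since
$p'>1+\frac1p$, the last term in \eqref{lower} is negligible for the exponent
$r$ of Theorem \ref{main}. Hence none of the powers of $K$ or $\gamma$ in
Theorems \ref{main} and \ref{endpoint} can be improved. In particular, the
optimal exponent has order $K^{q'(1+1/p)}$, and not the classical order
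$K^{q'}$. Together with \cite{kyy}, Theorem \ref{sharp} also shows that
\eqref{identity} holds if and only if $p>1$ and $\gamma>0$. Optimality always
refers to these orders of growth; we do not determine the best $C$ or the
behavior as $K\to1$ or $\gamma\to1$.

The starting point of the proofs comes from \cite[Theorem 2.5]{kyy}: a thin slab
carries only a small multiple of the mass of a later box. We combine this with
a maximum principle, which also works for $p=1$. The main step is Lemma
\ref{crossing}, set in rectangles which are longer in time than boxes by a
factor of order $K^{q'/p}$. There we touch the mass distribution of $w$ by a
barrier and then average over the position of the barrier. This is inspired by
the method of sliding paraboloids for equations in nondivergence form (see
\cite{s,w}). The weight in Theorem \ref{sharp}(i) is a lacunary product, of
Riesz product type, of rescaled copies of a single pattern.

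Section \ref{s2} contains the proofs of Theorems \ref{main} and
\ref{endpoint}. In Section \ref{s3}, we prove Theorem \ref{sharp} and, as an
application, obtain the optimal form of the identity
$A_\infty^+(\gamma)=\bigcup_rA_r^+(\gamma)$ of \cite[Theorem 1.2(ii)]{kyy} (see
Corollary \ref{Ainfty}).

Finally, we fix some notation. Conjugate exponents are marked by a prime. The
constants $C$, $c$, $C_i$, $c_i$, and those implicit in $\lesssim$ and $\sim$,
are positive and depend only on $n$ and $p$. Rectangles have edges parallel to
the axes, and $l(Q)$ is the edge length of a cube $Q$. When $n=1$, we regard
$\R^{n-1}$ as the single point $0$, with measure $1$. We freely use that
$[w]_{RH_q^+}$ is invariant under translations, permutations and reflections of
the spatial coordinates, and the dilations $(x,t)\mapsto(ax,a^pt)$.

\section{Proofs of Theorems \ref{main} and \ref{endpoint}}\label{s2}

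In this section, $p\in[1,\infty)$, $K\ge1$, $[w]_{RH_q^+}\le K$, and
\[
\Lambda:=(2^{n+5}K)^{q'}.
\]
We call a measurable set $E$ \emph{$\sigma$-thin} if
$|E\cap P|\le|P|/\Lambda$ for any box $P$ with $l(P)=\sigma$. This holds if
$|E|\le\sigma^{n+p}/\Lambda$, if the projection of $E$ to $\R^n$ has measure at
most $\sigma^n/\Lambda$, or if its projection to one spatial axis has measure
at most $\sigma/\Lambda$.

\begin{lemma}\label{thin}
Let $S\subset\R^n$ be a rectangle whose edges have length at least $\sigma$.
\begin{enumerate}
\item[\rm(i)] If $E\subset S\times[t_0,t_1]$ is $\sigma$-thin, then
$w(E)\le\frac1{32}w(S\times[t_0,t_1+2\sigma^p))$.
\item[\rm(ii)] For any $t\in\R$ and $h>0$,
$w(S\times[t-h,t))\le\Lambda^{h/\sigma^p}w(S\times[t-\sigma^p,t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
H\"older's inequality gives
$w(E\cap P)\le K(|E\cap P|/|P|)^{1/q'}w(P^+)$ for any box $P$. Cover $S$ by
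subcubes of edge length $\sigma$ with overlap at most $2^n$, and cover
$[t_0,t_1]$ by consecutive intervals of length $\sigma^p$ starting at $t_0$.
Summing over the resulting boxes proves (i). In the same way,
$w(S\times[s-\sigma^p,s))\le2^nKw(S\times[s,s+\sigma^p))$ for any $s$. Since
$\sum_{j=0}^{N-1}(2^nK)^j\le\Lambda^{N-1}$ for $N:=\lceil h/\sigma^p\rceil$,
we obtain (ii).
\end{proof}

The next lemma is a quantitative substitute for the shifting property in
\cite[Theorem 2.5]{kyy}.

\begin{lemma}\label{contract}
Let $Q'\subset Q$ be cubes, $0<\sigma\le l(Q')$, and $t_0<t_1<t_2$. If
$t_2-t_1\ge4n\Lambda l(Q)\sigma^{p-1}$, then
\[
w(Q\times[t_0,t_1))\le e^{4n(t_2-t_0)/\sigma^p}\,w(Q'\times[t_0,t_2)).
\]
\end{lemma}

\begin{proof}
Let $L:=l(Q)$ and $\tau:=\Lambda\sigma^{p-1}$. We pass from $Q$ to $Q'$ by
moving the $2n$ faces one at a time. Let $S'\subset\R^{n-1}$ be a rectangle
with edges of length at least $\sigma$, let $\sigma\le a\le b\le L$, $t>t_0$,
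and $t^*:=t+2\tau L$, and put $m(y,s):=w([0,y)\times S'\times[t_0,s))$, which
is $0$ for $s\le t_0$. It is enough to show that
\begin{align}\label{face}
m(b,t)\le5^{(t^*-t_0)/\sigma^p}m(a,t^*).
\end{align}
Consider the positive, finite, and non-decreasing function
\[
F(\rho):=\max\Big\{m(a,t^*),\ \sup_{y\in[a,b]}m\big(y,\rho-\tau(y-a)\big)\Big\}.
\]
If $0<\delta\le\sigma^p$, then a slab of width $\delta/\tau$ is
$\delta^{1/p}$-thin. By Lemma \ref{thin}(i), for any $y\in[a,b]$ and $s\in\R$,
\[
m(y,s)\le m(\max\{a,y-\delta/\tau\},s)+\tfrac1{32}m(y,s+2\delta).
\]
Therefore,
\begin{align}\label{rec}
F(\rho)\le F(\rho-\delta)+\tfrac1{32}F(\rho+2\delta)
\quad\text{for any }\rho\le t^*\text{ and }\delta\in(0,\sigma^p].
\end{align}
Fix $\rho\le t^*$ and let $G:=\sup\{dF(\rho-d):0<d\le5\sigma^p\}$. If
$d\le4\sigma^p$, then \eqref{rec} at $\rho-d$ with $\delta:=d/4$ gives
$dF(\rho-d)\le(\frac45+\frac1{16})G$. Since $\frac45+\frac1{16}<1$, only
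$d>4\sigma^p$ matter in the supremum, and hence
\[
\sigma^pF(\rho-\sigma^p)\le G\le5\sigma^pF(\rho-4\sigma^p).
\]
Thus $F(\rho)\le5F(\rho-3\sigma^p)$ whenever $\rho\le t^*-\sigma^p$. We
iterate this from $\rho=t+\tau L\le t^*-\sigma^p$, where $F(\rho)\ge m(b,t)$.
After at most $(t^*-t_0)/\sigma^p$ steps we reach some $\rho\le t_0$, where
$F(\rho)=m(a,t^*)$. This proves \eqref{face} and the lemma.
\end{proof}

From now on, let
\[
T:=(C_0\Lambda)^{\frac1p},
\]
where the large constant $C_0=C_0(n,p)\ge16n$ is fixed in the proof of Lemma
\ref{crossing}. Lemma \ref{contract} with $\sigma:=l/T$, followed by Lemma
\ref{thin}(ii) with $\sigma:=l$, gives the following.

\begin{corollary}\label{doubling}
Let $Q'\subset Q$ be cubes with $l:=l(Q')\ge l(Q)/4$, and let $t_0<t_1<t_2$
satisfy $t_2-t_1\ge Tl^p$. Then
$w(Q\times[t_0,t_1))\le e^{C\Lambda(t_2-t_0)/l^p}w(Q'\times[t_2-l^p,t_2))$.
\end{corollary}

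We come to the key lemma. Roughly, it says that, if the averages of $w$ fall
through a level $\lambda$ as time advances, then $w$ takes values near
$\lambda$ on a portion $1/(\Lambda T)$ of the surrounding rectangle.

\begin{lemma}\label{crossing}
There exists a Borel function $\mathcal D:(0,\infty)\to[0,\infty)$, depending
only on $n$, $p$, and $\Lambda$, such that
\begin{align}\label{Dint}
\int_0^\infty\mathcal D(u)u^{\eps-1}\,du\lesssim\Lambda T
\quad\text{for any }\eps\in(0,1/\Lambda]
\end{align}
and the following holds. Let $l,\lambda>0$, $H:=Tl^p$, and $H'\in[H,2^pH]$, let
$S'\subset\R^{n-1}$ be a rectangle with edge lengths in $[l,2l]$, and let
\[
B_1:=[-\tfrac l2,\tfrac l2)\times S'\times[-H,0),\qquad
B_2:=[-l,l)\times S'\times[-4H-H',-4H),
\]
and $B:=[-l,l)\times S'\times[-4H-H',0)$. If $w_{B_1}\le\lambda\le w_{B_2}$,
then $\fint_B\mathcal D(w/\lambda)\gtrsim1$.
\end{lemma}

\begin{proof}
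After a dilation, $l=T$ and $H=T^{p+1}$. Let $\beta:=p+\frac12$,
$\kappa:=2(n+2)$, and $\mu:=\lambda H|B_1|$. The proof has four steps. In the
first two, the implicit constants do not depend on $C_0$.

\emph{Step 1. Touching by a barrier.} Fix $x'=(x_2,\dots,x_n)\in S'$ and
$\rho\in[-\frac H2,0]$. For $z=(y_1,y',t)\in B$, define
\[
\psi_0:=t,\quad\psi_1:=T^p|y_1|,\quad\psi_i:=|y_i-x_i|^p\ \ (2\le i\le n),
\quad\psi_{n+1}:=\|y'-x'\|_\infty^\beta,
\]
and $\Phi:=\rho-\sum_{j=0}^{n+1}\psi_j$. Then $\psi_1\le H$,
$\Phi\le(4+2^p)H$, and, for $C_0$ large,
$\sum_{j\ge2}\sup_B\psi_j\le n(2T)^\beta\le H/8$. For $t_0\in[-4H-H',0]$ and
$a=(a_0,\dots,a_{n+1})\in\R^{n+2}$, let
\[
U(a):=\{z\in B:t\ge t_0,\ \psi_j(z)\le a_j\text{ for all }j\},\qquad
\mathcal M(t_0):=\sup_a\Big(\rho-\sum_ja_j\Big)_+w(U(a)).
\]
The supremum may be restricted to the compact set
$\prod_j[\inf_B\psi_j,\sup_B\psi_j]$, where the expression is jointly
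continuous in $(a,t_0)$. Hence it is attained and $\mathcal M$ is continuous.
We have $\mathcal M(0)=0$. Taking $a_0:=-4H$ and $a_j:=\sup_B\psi_j$ for
$j\ge1$ shows that $\mathcal M(-4H-H')\ge Hw(B_2)\ge\mu$. So we can fix $t_0$
with $\mathcal M(t_0)=\mu$ and a maximizer $a$. Write
\[
\delta:=\rho-\sum_ja_j>0,\qquad m:=w(U(a))=\mu/\delta.
\]

By maximality, lowering one $a_j$ by $\kappa\delta$ leaves mass at most
$m/(1+\kappa)$. Thus the set
$E:=\{z\in U(a):\psi_j(z)>a_j-\kappa\delta\text{ for all }j\}$ satisfies
\begin{align}\label{E}
w(E)\ge\frac m2\quad\text{and}\quad\delta\le\Phi\le\kappa^2\delta\ \text{ on }E.
\end{align}
Again by maximality, raising every $a_j$ by $\delta/\kappa$ produces a set of
mass at most $2m$. This set has the form $S\times[t_0,a_0+\delta/\kappa]$ for a
rectangle $S\subset\R^n$, because $a_0+\delta/\kappa<\rho\le0$.

We claim that $a_1+\delta\gtrsim H$. Indeed, if $a_1<H/4$ and
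$\delta<H/(8\kappa^2)$, then on $E$ we have $|y_1|<T/4$ and
$t=\rho-\Phi-\sum_{j\ge1}\psi_j>-H$. Hence $E\subset B_1$ and
$\mu=\delta m\le2\delta\lambda|B_1|<\mu$, which is absurd. By the claim, the
first edge of $S$ has length $\gtrsim T$. Since $x'\in S'$, its other edges
have length at least
$\min\{T,(\delta/\kappa)^{1/p},(a_{n+1}+\delta/\kappa)^{1/\beta}\}$. Therefore,
for a small $c_1=c_1(n,p)$, the number
\[
\sigma:=c_1\min\big\{T,\ \delta^{1/p},\ (a_{n+1}+\delta)^{1/\beta}\big\}
\]
does not exceed any edge length of $S$, and $2\sigma^p\le\delta/\kappa$. By
Lemma \ref{thin}(i), any $\sigma$-thin subset of $U(a)$ has mass at most
$m/16$. In particular, \emph{$E$ is not $\sigma$-thin}. On the other hand,
$E\cap\{w>\Lambda m\sigma^{-n-p}\}$ is $\sigma$-thin by Chebyshev's inequality.
Consequently,
\begin{align}\label{Estar}
w(E^*)\ge\frac m4,\quad\text{where }E^*:=E\cap\{w\le\Lambda m\sigma^{-n-p}\}.
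\end{align}

\emph{Step 2. The position of $E$.} For $v=(v_2,\dots,v_n)\in\R^{n-1}$ and
$\varphi>0$, write
\[
d:=\|v\|_\infty,\quad
\Pi:=\prod_{i=2}^n\max\{\varphi^{1/p},|v_i|\},\quad
s:=\min\big\{T,\ \varphi^{1/p},\ \max\{d,\varphi^{1/\beta}\}\big\}.
\]
Let $\mathcal G$ be the set of all $(v,\varphi)$ with $d\le2T$ and
$1\le\varphi\le(4+2^p)H$ such that
\begin{align}\label{G}
d\le\varphi^{1/p}\quad\text{or}\quad
\big(\varphi^{n/p}/\Pi\big)^{p-1}\ge d^{1/2}.
\end{align}
Let $z\in E$ and $(v,\varphi):=(y'-x',\Phi(z))$. We show that
\begin{align}\label{position}
\sigma\sim s\quad\text{and}\quad(v,\varphi)\in\mathcal G.
\end{align}
The first assertion follows from \eqref{E} and
$d^\beta\le a_{n+1}<d^\beta+\kappa\delta$. The projection of $E$ to the first
axis has measure at most $2\kappa\delta/(C_0\Lambda)$. If $\delta\le1$, then
$\sigma\ge c_1\delta$, and $E$ would be $\sigma$-thin once
$C_0\ge2\kappa/c_1$. Hence $\varphi\ge\delta>1$.

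It remains to verify \eqref{G} when $d>\varphi^{1/p}$. In this case
$\sigma\sim\varphi^{1/p}$, since $d\le2T$. If $\widetilde v$ corresponds to
another point of $E$, then $||\widetilde v_i|^p-|v_i|^p|\le\kappa\varphi$ for
all $i$, and $||\widetilde v_j|^\beta-d^\beta|\le\kappa\varphi$ for at least
one $j$. For any $\alpha\ge1$, $u\ge0$, and $h>0$,
\[
\big|\{y\in\R:||y|^\alpha-u^\alpha|\le h\}\big|
\le4h\max\{u,h^{1/\alpha}\}^{1-\alpha},
\]
because $||y|^\alpha-u^\alpha|$ dominates both $||y|-u|u^{\alpha-1}$ and
$||y|-u|^\alpha$. Thus each $\widetilde v_i$ lies in a set of measure
$\lesssim\varphi\max\{\varphi^{1/p},|v_i|\}^{1-p}$. For $i=j$ we have the bound
$\varphi d^{1-\beta}$, which is better by at least the factor $d^{-1/2}$.
Summing over the possible $j$ and including the first coordinate, we find that
the projection of $E$ to $\R^n$ has measure
\[
\lesssim\frac{\varphi^n\Pi^{1-p}}{C_0\Lambda d^{1/2}}
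\sim\frac{\sigma^n}{\Lambda}\cdot
\frac{(\varphi^{n/p}/\Pi)^{p-1}}{C_0d^{1/2}}.
\]
As $E$ is not $\sigma$-thin, \eqref{G} follows for $C_0$ large. This proves
\eqref{position}, and we now fix $C_0$.

\emph{Step 3. An integral estimate.} We prove that
\begin{align}\label{Gint}
\iint_{\mathcal G}s^{-n-p}\,dv\,d\varphi\lesssim1.
\end{align}
The part where $s=T$ contributes $\lesssim1$, since
$|\mathcal G|\lesssim T^{n+p}$. We split the rest into three parts, of which
the last two are empty if $n=1$. Where $d\le\varphi^{1/\beta}$, we have
$s=\varphi^{1/\beta}$, and the contribution is
$\lesssim\int_1^\infty\varphi^{-(p+1)/\beta}\,d\varphi<\infty$. Where
$\varphi^{1/\beta}<d\le\varphi^{1/p}$, we have $s=d>1$ and $\varphi<d^\beta$,
and the contribution is at most $\int_{\{d>1\}}d^{\frac12-n}\,dv<\infty$.
Finally, let $d>\varphi^{1/p}=s$. By \eqref{G}, this part is empty if $p=1$,
while for $p>1$
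\[
s^{-n-p}=\varphi^{-1}\varphi^{-n/p}
\le\varphi^{-1}d^{-\frac1{2(p-1)}}\prod_{i=2}^n\max\{1,|v_i|\}^{-1}.
\]
Integrating over $\varphi\in[1,d^p]$ and then over the shells
$2^{k-1}<d\le2^k$, we get a contribution
$\lesssim\sum_{k\ge1}k^n2^{-k/(2(p-1))}<\infty$. This proves \eqref{Gint}.

\emph{Step 4. Averaging over the barriers.} For a large $C_1$, let
\[
\xi:=\frac{C_1\Lambda H^2T^n}{\varphi s^{n+p}},\qquad
\mathcal K(u,v,\varphi):=\mathbf1_{\mathcal G}(v,\varphi)\,s^{-n-p}\,
\frac u\xi\,\mathbf1_{\{u\le\xi\}},
\]
and $\mathcal D(u):=\Lambda T\iint\mathcal K(u,v,\varphi)\,dv\,d\varphi$. On
$\mathcal G$ we have $\varphi,s\ge1$, and hence $\xi\le\Lambda^C$. So
$\int_0^\xi\xi^{-1}u^\eps\,du\le\xi^\eps\lesssim1$ for $\eps\le1/\Lambda$, and
\eqref{Dint} follows from \eqref{Gint}.

Since $m=\mu/\delta\sim\lambda H^2T^n/\varphi$ on $E$, \eqref{position} shows
that, on $E^*$, $w/\lambda\le\xi$ and
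$w/m\lesssim\Lambda\mathcal K(w/\lambda,v,\varphi)$. Thus \eqref{Estar} gives
\[
1\lesssim\Lambda\int_B\mathcal K\big(w(z)/\lambda,\,y'-x',\,\Phi(z)\big)\,dz.
\]
This inequality no longer involves $t_0$ or $a$. We integrate it over
$(x',\rho)\in S'\times[-\frac H2,0]$, a set of measure comparable to $|B|/T$.
For fixed $z$, the map $(x',\rho)\mapsto(y'-x',\Phi(z))$ is injective and
preserves measure. Hence $|B|\lesssim\int_B\mathcal D(w/\lambda)$, and the
lemma is proved.
\end{proof}

Integration over the level $\lambda$ now yields a Muckenhoupt inequality.

\begin{theorem}\label{tall}
There exist $\Gamma\ge2$ and $c\in(0,1)$, depending only on $n$ and $p$, with
the following property. Let $\eps:=c/(\Lambda T)$, let $Q$ be a cube with edge
length $l$, and let $X:=Q\times[t,t+Tl^p)$ and
$X^-:=X-(\mathbf0,\Gamma Tl^p)$. Then
\[
\fint_Xw^{-\eps}\lesssim(w_{X^-})^{-\eps}.
\]
\end{theorem}

\begin{proof}
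For any $\eta>0$, we have $[w+\eta]_{RH_q^+}\le K$. By monotone convergence, we
may therefore assume that $1/w$ is bounded. We may also assume that
$X=Q(\mathbf0,1)\times[0,T)$. Let $H_k:=2^{-kp}T$, $b:=4n/(2^p-1)$,
$\Gamma_1:=2^p(b+1)$, and $\Gamma:=\Gamma_1+b+2$. For $z=(x,t)$ and integers
$j,k\ge0$, define
\begin{align*}
Y_k(z)&:=Q(x,2^{-k})\times[t-(b+1)H_k,\,t-bH_k),\\
Y_k^*(z)&:=Q(x,2^{1-k})\times[t-\Gamma_1H_k,\,t),\\
X_j&:=Q(\mathbf0,3-2^{1-j})\times[-\Gamma_1(H_1+\dots+H_j),\,T).
\end{align*}
Then $X=X_0\subset X_j\subset Q(\mathbf0,3)\times[-\Gamma_1T,T)$, and
$Y_k^*(z)\subset X_{j+1}$ whenever $z\in X_j$ and $k>j$.

Let $z\in X_j$. The top of $Y_0(z)$ is at least $T$ later than that of $X^-$,
and both rectangles lie over $Q(\mathbf0,4)$. The top of $Y_k(z)$ is $4nH_k$
later than that of $Y_{k-1}(z)$. Applying Corollary \ref{doubling} $j+1$ times
and using $|Y_j(z)|\le|X^-|$, we obtain
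\begin{align}\label{lambda}
w_{Y_j(z)}\ge\lambda_j:=e^{-C_2(j+1)\Lambda T}w_{X^-}.
\end{align}

The sets $Y_k(z)$ and $Y_k^*(z)$ are contained in balls of comparable measure
centered at $z$, for the metric $\max\{\|x-y\|_\infty,(|t-s|/T)^{1/p}\}$. The
doubling constant of Lebesgue measure in this metric does not depend on $T$.
In particular, $w_{Y_k(z)}\to w(z)$ almost everywhere. Let
$0<\lambda<\lambda_j$. By \eqref{lambda}, for almost every
$z\in X_j\cap\{w<\lambda\}$, there exists $k>j$ such that
$w_{Y_k(z)}\le\lambda\le w_{Y_{k-1}(z)}$.

We pass from $Y_k(z)$ to $Y_{k-1}(z)$ in $n$ moves. The $i$-th move doubles the
$i$-th edge and lowers the top by $4H_k$, and the last one also changes the
height from $H_k$ to $2^pH_k$. In one of these moves, the average passes from
at most $\lambda$ to at least $\lambda$. Up to a translation and a permutation
of the coordinates, Lemma \ref{crossing} applies to that move with
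$l:=2^{-k}$. Its rectangle $B$ is contained in $Y_k^*(z)$ and has comparable
measure, so $\fint_{Y_k^*(z)}\mathcal D(w/\lambda)\gtrsim1$. The weak type
$(1,1)$ inequality for the Hardy--Littlewood maximal operator of the above
metric now gives
\[
|X_j\cap\{w<\lambda\}|\lesssim\int_{X_{j+1}}\mathcal D(w/\lambda)
\quad\text{for any }\lambda\in(0,\lambda_j).
\]
Let $I_j:=\int_{X_j}w^{-\eps}$. By Cavalieri's principle, the substitution
$u=w/\lambda$, and \eqref{Dint},
\[
I_j\le\lambda_j^{-\eps}|X_j|
+\eps\int_0^{\lambda_j}\lambda^{-\eps-1}|X_j\cap\{w<\lambda\}|\,d\lambda
\le C\lambda_j^{-\eps}|X|+C_3\eps\Lambda T\,I_{j+1}.
\]
Choose $c$ such that $e^{C_2c}\le2$ and $C_3c\le\frac14$. Then
$I_j\le C2^{j+1}(w_{X^-})^{-\eps}|X|+\frac14I_{j+1}$. Since the sequence
$\{I_j\}$ is bounded, iteration gives $I_0\lesssim(w_{X^-})^{-\eps}|X|$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
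If $\gamma>\frac12$, then
$[w]_{A_r^+(\gamma)}\le[2(1-\gamma)]^{-r}[w]_{A_r^+(1/2)}$. So let
$\gamma\le\frac12$, put $\mathcal E:=\Lambda^{p'}\gamma^{-1/(p-1)}$, and note
that $\Lambda T+\ln\Lambda\ln\frac1\gamma\lesssim\mathcal E$. It is enough to
consider $R=R(\mathbf0,0,1)$. Let $Q:=Q(\mathbf0,1)$ and $l:=1/N$, where $N$ is
the least positive integer with $\Gamma TN^{-p}\le\gamma/2$. Then
$l^p\sim\gamma/T$. Cover $R^+(\gamma)$, with overlap at most $2$, by
subrectangles $X=Q'\times[t,t+Tl^p)$ with $l(Q')=l$.

Fix one of them. Let $t_2\in[0,1]$ be the top time of $X^-$, and let
$t_1:=t_2-\gamma$ and $t_0:=t_2-2\gamma$. Then
$R^-(\gamma)\subset Q\times[t_1-2,t_1)$. Using Lemma \ref{thin}(ii) with
$\sigma^p=h/2=1,\frac12,\frac14,\dots$ in turn, we get
\[
w(R^-(\gamma))\le\Lambda^{C\ln(1/\gamma)}w(Q\times[t_0,t_1)).
\]
Next let $\sigma:=\min\{l,(\gamma/(4n\Lambda))^{1/(p-1)}\}$, so that
$\gamma/\sigma^p\lesssim\mathcal E$. Lemmas \ref{contract} and \ref{thin}(ii)
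give
\[
w(Q\times[t_0,t_1))\le e^{C\mathcal E}w(Q'\times[t_0,t_2))
\le e^{C\mathcal E}\Lambda^{CT}w(X^-).
\]
Thus $w_{R^-(\gamma)}\le e^{C\mathcal E}w_{X^-}$. Summing the inequality of
Theorem \ref{tall} over all $X$, we conclude that
\[
w_{R^-(\gamma)}\left(\fint_{R^+(\gamma)}w^{-\eps}\right)^{1/\eps}
\le C^{1/\eps}e^{C\mathcal E}.
\]
Since $1/\eps\sim\Lambda^{1+1/p}\lesssim\mathcal E$, it follows that
$\ln[w]_{A_r^+(\gamma)}\lesssim\mathcal E$ for $r=1+1/\eps$, and hence for any
larger $r$ by H\"older's inequality. The definition of $\Lambda$ and the fact
that $q'\ge1$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Now $T\sim\Lambda$ and $1/\eps\sim\Lambda^2$. Let $\theta\ge\Gamma T$ and
$P=Q\times[0,1)$ with $l(Q)=1$. Then
$P^\theta\subset X:=Q\times[\theta,\theta+T)$, and
$w(P)\le\Lambda^\theta w(X^-)$ by Lemma \ref{thin}(ii). Theorem \ref{tall} and
invariance show that $w\in A_r^+[\theta]$ for any $r\ge1+1/\eps$.

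Conversely, let $w\in A_r^+[\theta]$. By Jensen's inequality,
$w_P\le[w]_{A_r^+[\theta]}(\fint_{P^\theta}w^{1/2})^2$ for any box $P$. Any box
$P$ is a union of $\lceil\theta\rceil^{n+1}$ boxes $P_i$ with
$l(P_i)=l(P)/\theta$, and then $P_i^\theta\subset P^+$. Hence
$w^{1/2}\in RH_2^+$. The parabolic Gehring lemma of \cite{km2}, which, as noted
there, also holds for $p=1$, states that any weight in $RH_2^+$ belongs to
$RH_{2q}^+$ for some $q>1$. By H\"older's inequality, $w\in RH_q^+$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s3}

A weight of the variables $(x_1,t)$ has the same characteristics on $\R^{n+1}$
as on $\R^2$, so we take $n=1$ in the proof. We first construct the pattern. It
is exponentially small inside a triangle of base $2$ and height $T$, and the
missing mass is placed on thin walls along the two sides. Here $T$ is a free
large parameter.

\begin{lemma}\label{pattern}
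Let $p\ge1$, let $T$ be large depending on $p$, and let $M:=T^p$,
$\eps:=100/(MT)$, and $B:=(-6,6)\times(-2T,2T)$. There exist continuous
functions $0<V\le\widehat V\le M$ on $\R^2$ and an open set $\Omega\subset B$
with $|\Omega|<|B|$ such that the following hold.
\begin{enumerate}
\item[\rm(i)] $V-1$ and $\widehat V-M$ have compact support in $B$, and
$\fint_BV=1$.
\item[\rm(ii)] $MV\le\widehat V$ on $\Omega$, and $\int_\Omega V^{-\eps}>|B|$.
\item[\rm(iii)] There exists $C_4=C_4(p)\ge1$ such that, for any finite
$Z\subset12\mathbb Z\times4T\mathbb Z$, the functions
$V^Z:=1+\sum_{z\in Z}(V-1)(\cdot-z)$ and
$\widehat V^Z:=M+\sum_{z\in Z}(\widehat V-M)(\cdot-z)$ satisfy, for any box $P$,
\[
\fint_PV^Z\le C_4\fint_{P^+}V^Z\quad\text{and}\quad
\sup_P\widehat V^Z\le C_4M\fint_{P^+}V^Z.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a discontinuous $V$ and mollify it at the end.

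\emph{Step 1. The construction.} Let $u=u(x,t):=t+T|x|$ and
$h(t):=e^{-(t+T)_+}$. Let $g:=h(t)$ where $u<0$ and $g:=1$ where $u\ge0$. Then
$e^{-T}\le g\le1$. Define
\[
\Sigma:=\bigcup_{j\in\mathbb Z\cap[0,T]}\Big[j,j+\frac{2^{-j}T}M\Big],\qquad
W(u):=Me^{Mu}\mathbf1_{(-\infty,0)}(u)+M\mathbf1_\Sigma(u),
\]
and
\[
V:=\max\{g,\ \kappa W(u)\mathbf1_{\{t\ge-T\}}\},\qquad
\widehat V:=M\max\big\{h(t),\ \min\{1,e^{Mu}\}\big\}.
\]
To choose $\kappa$, note that $u$ maps Lebesgue measure on $\{t\ge-T\}$ to the
density $2(u+T)_+/T$. This density is at most $2$ for $u<0$ and lies in $[2,6]$
on $\Sigma$. Hence $\int(V-g)$ is at most $14\kappa T$, and it is at least $T$
when $\kappa=1$. Since $\int(1-g)\in[T-2,T]$, there exists
$\kappa\in[\frac1{30},1]$ for which $\int(V-1)=0$. Clearly
$V\le\widehat V\le M$, and $V=1$ and $\widehat V=M$ outside
$B':=[-3,3]\times[-T,T+1]$. This gives (i).

The compact set $\mathcal S:=\{t\ge-T,\ u\in[-2T/M,0]\cup\Sigma\}$ satisfies
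$0<|\mathcal S|\le16T/M$. Outside it, $V=g$ and $MV\le\widehat V$, because
$Me^{-2T}\le e^{-T}$. Since $\int\ln\frac1g=T^2/3$ and $\ln\frac1g\le T$,
\begin{align}\label{gain}
\int_{B\setminus\mathcal S}V^{-\eps}
\ge|B|-|\mathcal S|+\eps\Big(\frac{T^2}3-T|\mathcal S|\Big)
\ge|B|-\frac{16T}M+\frac{\eps T^2}4>|B|.
\end{align}

\emph{Step 2. Reduction of {\rm(iii)} to one variable.} We show that, for any
interval $I$, $x\in I$, $t\in\R$, and $\tau\in[\frac12|I|^p,2|I|^p]$,
\begin{align}\label{slice}
\fint_IV^Z(y,t)\,dy+\frac{\widehat V^Z(x,t)}M
\lesssim\fint_IV^Z(y,t+\tau)\,dy.
\end{align}
Integration in time then gives (iii): take $\tau=|I|^p$ for the first
inequality, and let $t+\tau$ run over the later half of $P^+$ for the second.

If $|I|>4$, then all averages of $V^Z$ over $I$ are comparable to $1$. Indeed,
$V\ge1$ for $|x|\ge1$, and $\int_\R W(u(y,t))\,dy\le6$. So \eqref{slice} holds.
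If $|I|\le4$, then $I\times[t,t+\tau]$ meets at most one of the sets $B'+z$,
and we may assume that $Z=\{(0,0)\}$. Now $\tau\lesssim1$ and
\[
V(\cdot,t+\tau)\ge e^{-\tau}g(\cdot,t)\ge e^{-\tau}h(t).
\]
This settles the case $t<-T$, and in general the contributions of $g$ and $h$
to the left side of \eqref{slice}. Let $t\ge-T$. Then
$V(\cdot,t+\tau)\gtrsim\widetilde W(u(\cdot,t+\tau))$, where
$\widetilde W:=W+\mathbf1_{[0,\infty)}$. The function $u(\cdot,t+\tau)$ maps
$\overline I$, at most two-to-one, onto an interval $J=[a,b]$ of length
$L\in[\frac12T|I|,T|I|]$. For large $T$,
\[
L\le4T,\qquad\tau\le L/4,\qquad M\tau\sim L^p.
\]
As $u(\cdot,t)$ maps $\overline I$ onto $J-\tau$, it remains to prove that,
for any $u_0\le b-\tau$,
\begin{align}\label{onevar}
\int_{a-\tau}^aW\lesssim\int_J\widetilde W\quad\text{and}\quad
L\min\{1,e^{Mu_0}\}\lesssim\int_J\widetilde W.
\end{align}

\emph{Step 3. Proof of \eqref{onevar}.} If $a\le-\tau$, then
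$\int_{a-\tau}^aW\le\int_a^{a+\tau}W$ by monotonicity. If $a>-\tau$, then
$J\supset[a_+,a_++L/2]$, so $\int_J\widetilde W\ge L/2$. When $L\le4$, this is
enough, because $\int_{a-\tau}^aW\le M\tau\lesssim L$. When $L>4$, let
$j:=\lceil a_+\rceil$. Then $[j,j+1]\subset J$, and therefore
$\int_J\widetilde W\ge1+2^{-j}T$; for $j>T$ this holds because $2^{-j}T\le1$.
Since $a-\tau\ge j-C$, we also have
$\int_{a-\tau}^\infty W\lesssim1+2^{-j}T$. This proves the first inequality.

The second one is clear if $b\ge L/2$. Otherwise $a\le\min\{b,0\}-L/2$. The
primitive $\mathcal W(u):=\int_{-\infty}^uW$ equals $e^{Mu}$ for $u\le0$ and is
at least $1+\min\{Mu,T\}$ for $u\ge0$. Using $e^y\ge1+y$, we get
\[
\mathcal W(b)\ge\mathcal W(u_0+\tau)\ge\min\{1,e^{Mu_0}\}\min\{1+M\tau,T\}.
\]
Moreover, $\mathcal W(a)\le e^{-ML/2}\mathcal W(b)$. Hence
\[
\int_JW\gtrsim\min\{1,L\}\min\{1+L^p,T\}\min\{1,e^{Mu_0}\}
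\gtrsim L\min\{1,e^{Mu_0}\},
\]
which proves \eqref{onevar}.

Finally, convolve $V$ and $\widehat V$ with a smooth probability density
supported in a small ball about the origin, and let $\Omega$ consist of the
points of $B$ whose distance to $\mathcal S$ exceeds the radius of that ball.
Properties (i) and (iii) and the pointwise inequalities are linear and
translation invariant, so they are preserved. For a small radius,
\eqref{gain} and dominated convergence give (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
To prove (i), apply Lemma \ref{pattern} with $T:=M^{1/p}$, and fix $\vartheta$
with $1<\vartheta<|B|^{-1}\int_\Omega V^{-\eps}$. We construct continuous
positive functions $w_k$, equal to $1$ outside $B$, and decreasing open sets
$\Omega_k$, starting from $w_0:=1$ and $\Omega_0:=B$. Let
$\widehat w_k:=Mw_k$ on $\Omega_k$ and $\widehat w_k:=w_k$ elsewhere. With
$D_k:=(3-2^{-k})C_4$, we require that, for any box $P$,
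\begin{align}\label{induct}
\fint_Pw_k\le D_k\fint_{P^+}w_k,\qquad
\sup_P\widehat w_k\le D_kM\fint_{P^+}w_k,\qquad
\int_{\Omega_k}w_k^{-\eps}\ge\vartheta^k|B|.
\end{align}
This holds for $k=0$. Given $w_k$ and $\Omega_k$, let
$\Delta(x,t):=(\ell x,\ell^pt)$ with $\ell>0$ small, and let $Z$ be the set of
all $z\in12\mathbb Z\times4T\mathbb Z$ with $\Delta(B+z)\subset\Omega_k$. Define
\[
w_{k+1}:=w_k\cdot(V^Z\circ\Delta^{-1}),\qquad
\Omega_{k+1}:=\bigcup_{z\in Z}\Delta(\Omega+z).
\]
By Lemma \ref{pattern},
\begin{align}\label{hat}
\widehat w_{k+1}\le w_k\cdot(\widehat V^Z\circ\Delta^{-1})
\quad\text{and}\quad\widehat w_{k+1}\le\widehat w_k.
\end{align}
Choose $\eta>0$, independently of $\ell$, such that $w_k$ varies by a factor of
at most $2$ on $P\cup P^+$ whenever $l(P)\le\eta$. For these boxes,
\eqref{hat} and Lemma \ref{pattern}(iii) give the first two inequalities in
\eqref{induct} for $k+1$, with the constant $2C_4$. Since $w_k$ is uniformly
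continuous and bounded below and $V-1$ has mean zero on $B$, we have
$w_{k+1}(P)/w_k(P)\to1$ as $\ell\to0$, uniformly over all boxes with
$l(P)\ge\eta$. For these boxes and small $\ell$, the two inequalities therefore
follow from those for $k$, from \eqref{hat}, and from $D_{k+1}>D_k$. Finally,
the sets $\Delta(B+z)$ exhaust $\Omega_k$ in measure as $\ell\to0$, so
\[
\int_{\Omega_{k+1}}w_{k+1}^{-\eps}\to
\frac1{|B|}\int_\Omega V^{-\eps}\int_{\Omega_k}w_k^{-\eps}.
\]
Thus a small $\ell$ gives \eqref{induct} for $k+1$.

We have $|\Omega_k|\le(|\Omega|/|B|)^k|B|\to0$, and $w_j=w_k$ outside
$\Omega_k$ for $j\ge k$. So $w_k$ converges almost everywhere to a positive
function $w$, and $w\le\widehat w_k\le M$ for any $k$ by \eqref{hat}. By
dominated convergence, $w_P\le3C_4w_{P^+}$ and
$\operatorname{ess\,sup}_Pw\le3C_4Mw_{P^+}$. Consequently,
\begin{align}\label{interp}
\left(\fint_Pw^q\right)^{\frac1q}
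\le\Big(\operatorname*{ess\,sup}_Pw\Big)^{\frac1{q'}}(w_P)^{\frac1q}
\lesssim M^{\frac1{q'}}w_{P^+},
\end{align}
which is \eqref{RHM}. On the other hand,
$\int_Bw^{-\eps}\ge M^{-\eps}\vartheta^k|B|$ for any $k$. Hence
$w^{1/(1-r)}\notin L^1(B)$ whenever $r-1\le1/\eps=\frac1{100}M^{1+1/p}$. This
proves (i).

We turn to (ii). Let $w:=e^{Mx_1+t}$. For any box $P$ with edge length $l$, we
have $w_P\le w_{P^+}$ and
$\sup_Pw\le(1+Ml)e^{-l^p/2}w_{P^+}\lesssim Mw_{P^+}$. So \eqref{RHM} follows as
in \eqref{interp}. Now let $R=R(\mathbf0,0,L)$ and $P=R^-(0)$. Restrict the
earlier average to $x_1\ge L/4$ and the later one to $x_1\le-L/4$. This gives
\[
[w]_{A_r^+(\gamma)}\ge4^{-r}e^{\frac{ML}2-2L^p}\quad\text{and}\quad
[w]_{A_r^+[\theta]}\ge4^{-r}e^{\frac{ML}2-(1+\theta)L^p},
\]
and the assertions for $p\le1$ follow by letting $L\to\infty$. If $p>1$ and
$0<\gamma\le\frac12$, we also restrict both averages to $|t|\le2\gamma L^p$ and
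obtain
\begin{align}\label{explower}
[w]_{A_r^+(\gamma)}\ge(\gamma/4)^re^{\frac{ML}2-4\gamma L^p}.
\end{align}
The choice $L^{p-1}:=M/(16\gamma)$ proves \eqref{lower}. Since
$[w]_{A_r^+(\gamma)}\le2^r[w]_{A_r^+(0)}$, letting $\gamma\to0$ shows that
$w\notin A_r^+(0)$. The proof of Theorem \ref{sharp} is finished.
\end{proof}

As an application, we quantify \cite[Theorem 1.2(ii)]{kyy}. Here $n\ge1$ is
again arbitrary.

\begin{corollary}\label{Ainfty}
Let $p\in(1,\infty)$, $\gamma\in(0,\frac12]$, $N\ge2$, and
$[w]_{A_\infty^+(\gamma)}\le e^N$. Then $w\in A_r^+(\gamma)$ with $r:=CN$, and
$\ln[w]_{A_r^+(\gamma)}\lesssim N\gamma^{-1/(p-1)}$. The powers of $N$ and
$\gamma$ are optimal.
\end{corollary}

\begin{proof}
Let $v:=w^{1/N}$. By Jensen's inequality,
$(w_{R^-(\gamma)})^{1/N}\le e\,v_{R^+(\gamma)}$ for any $R$. Any box $P$ is a
union of at most $3\cdot2^n$ sets $R^-(\gamma)$ whose edge length $L$ satisfies
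$(1+\gamma)L^p=[l(P)]^p$, and then $R^+(\gamma)\subset P^+$. Hence
$(w_P)^{1/N}\lesssim v_{P^+}$, and in particular $[v]_{RH_2^+}\lesssim1$. By
Theorem \ref{main}, $\ln[v]_{A_{r_0}^+(\gamma/2)}\lesssim\gamma^{-1/(p-1)}$ for
some $r_0=r_0(n,p)$. Given $R=R(x,t,L)$, cover $R^-(\gamma)$ with bounded
overlap by boxes $P\subset R^-(\gamma)$ with $[l(P)]^p=\gamma L^p/2$. Then
$P^+\subset R^-(\gamma/2)$, so
\[
(w_{R^-(\gamma)})^{1/N}\lesssim\gamma^{-1-n/p}\,v_{R^-(\gamma/2)}.
\]
Thus, for $r=1+N(r_0-1)$,
$[w]_{A_r^+(\gamma)}^{1/N}\lesssim\gamma^{-1-n/p}[v]_{A_{r_0}^+(\gamma/2)}$,
which gives the upper bounds.

For the optimality, $w:=|x_1|^N$ satisfies $[w]_{A_\infty^+(\gamma)}\le C^N$
and does not belong to $A_r^+(\gamma)$ for $r\le N+1$. The weight
$w:=e^{N(x_1+t)}$ satisfies
$[w]_{A_\infty^+(\gamma)}\le\sup_Le^{N(L-L^p)/2}\le e^N$, whereas the argument
for \eqref{explower} gives
$\ln[w]_{A_r^+(\gamma)}\ge cN\gamma^{-1/(p-1)}-r\ln\frac4\gamma$.
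\end{proof}

\end{document}
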